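\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Piercing the Diametral Balls of a Max-Sum Matching\\ by $\Theta(d^{3/2})$ Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a perfect matching of maximum total length on a set of points in $\R^d$, and let $\D$ be the set of balls that have the edges of $M$ as diameters. In the plane, one point pierces $\D$. Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV} asked whether this is true in every dimension. We show that it already fails for six points in $\R^3$, and that the number of points needed to pierce $\D$ is $\Theta(d^{3/2})$ in the worst case. The previous upper bound was exponential in $d$.
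\end{abstract}

\section{Introduction}

A set of points \emph{pierces} a family of objects if every object contains one of the points. Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho} proved that four points pierce any family of pairwise intersecting disks in the plane. For pairwise intersecting balls in $\R^d$ the answer is exponential: Arman et al.~\cite{Arman} showed that it lies between $(2/\sqrt3-o(1))^d$ and $(\sqrt{3/2}+o(1))^d$. For geodesic disks in a simple polygon, Bose, Carmi, and Shermer~\cite{Bose} gave a bound of 14, and Abu-Affash, Carmi, and Maman~\cite{ACM5} lowered it to five. The latter proof starts from the smallest disk that meets all the given disks, whose center is surrounded by the disks tangent to it. It then pierces the family by this center and by four points on the coordinate axes through it, which are displaced when the polygon is in the way.

We apply this plan to a family of balls that comes from an optimization problem. A \emph{max-sum matching} of an even set of points in $\R^d$ is a perfect matching of maximum total Euclidean length. The \emph{diametral ball} of an edge is the closed ball that has this edge as a diameter. Bereg et al.~\cite{Bereg} proved that, in the plane, the diametral disks of a max-sum matching have a common point, and Barabanshchikova and Polyanskii~\cite{BP} extended this to open disks. Two close relatives of this theorem hold in every dimension. The diametral balls have a common point if the matching maximizes the sum of \emph{squared} lengths (Huemer et al.~\cite{Huemer} for $d=2$, and Pirahmad et al.~\cite{PPV} in general). They also have a common point for a spanning tree of maximum length (Abu-Affash et al.~\cite{ACMtree} for $d=2$, and~\cite{BP} in general).

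Pirahmad et al.~\cite[Problem~9.3]{PPV} asked whether the diametral balls of a max-sum matching have a common point in every dimension. The question is repeated in~\cite[Problem~9]{BP}, and it is listed as open in the survey of Polyanskii~\cite{Survey}. The balls do intersect pairwise, so the exponential upper bound of~\cite{Arman} applies to them, and we are not aware of a better one. We answer the question in the negative for every $d\ge3$, and we determine the order of the number of points that are needed.

\begin{theorem}\label{thm:six}
There are six distinct points in $\R^3$ whose max-sum matching is unique and whose three diametral balls have no common point.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every $d\ge1$.
\begin{enumerate}
\item[(i)] The diametral balls of every max-sum matching in $\R^d$ can be pierced by at most $126\,d^{3/2}$ points.
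\item[(ii)] There is an even set of distinct points in $\R^d$ whose max-sum matching is unique and whose diametral balls cannot be pierced by fewer than $c\,d^{3/2}$ points.
\end{enumerate}
\end{theorem}

In Theorem~\ref{thm:six}, neither the dimension nor the number of points can be reduced. The piercing set in Theorem~\ref{thm:main}(i) has the form used in~\cite{ACM5}: an extremal center together with two points on each axis through it. The new step is to split the balls into $O(\sqrt d)$ groups, according to the dual solution of an assignment problem, so that one such set is enough for each group.

\section{The Setup and Preliminaries}

We write $|x|$ for the Euclidean norm and $|xy|$ for the distance between $x$ and $y$. Let $M=\{a_1b_1,\dots,a_mb_m\}$ be a max-sum matching of a set of $2m$ points in $\R^d$, where the two endpoints of each edge are named arbitrarily. Let $\D=\{D_1,\dots,D_m\}$ be the set of its diametral balls. The ball $D_i$ has center $c_i=(a_i+b_i)/2$ and radius $r_i=|a_ib_i|/2$. The \emph{power} of a point $x$ with respect to $D_i$ is
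\begin{equation}\label{eq:power}
p_i(x)=|xc_i|^2-r_i^2=\ip{x-a_i}{x-b_i}=\tfrac12\big(|xa_i|^2+|xb_i|^2-|a_ib_i|^2\big).
\end{equation}
Thus, $x\in D_i$ if and only if $p_i(x)\le0$.

The first lemma is Egerv\'ary's duality theorem for the assignment problem; see~\cite[Chapter~17]{Schrijver}.

\begin{lemma}\label{lem:dual}
There are numbers $\varphi_i,\psi_i\ge0$, for $1\le i\le m$, such that
\[
|a_ib_j|\le\varphi_i+\psi_j\quad\text{for all } i,j,\qquad\text{and}\qquad |a_ib_i|=\varphi_i+\psi_i\quad\text{for all } i.
\]
\end{lemma}
\begin{proof}
The identity permutation is an optimal assignment for the matrix $(|a_ib_j|)$, so duality gives real numbers with these two properties. Subtract $\min_i\varphi_i$ from every $\varphi_i$ and add it to every $\psi_j$. Now all the $\varphi_i$ are non-negative and $\varphi_h=0$ for some $h$. Hence, $\psi_j\ge|a_hb_j|\ge0$ for every $j$.
\end{proof}

We fix these numbers. They give the following known fact (see~\cite{Bereg} for the planar case).

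\begin{observation}\label{obs:pairwise}
The balls of $\D$ are pairwise intersecting.
\end{observation}
\begin{proof}
We have $2|c_ic_j|=|(a_i-b_j)+(b_i-a_j)|\le(\varphi_i+\psi_j)+(\varphi_j+\psi_i)=2(r_i+r_j)$.
\end{proof}

For a non-empty set $I\subseteq\{1,\dots,m\}$, let $f_I(x)=\max_{i\in I}p_i(x)$. This function is strictly convex and tends to infinity with $|x|$, so it has a unique minimizer. We call it the \emph{center} of $I$ and denote it by $c^*(I)$. It plays the role of the center of the smallest disk in~\cite{Bose,ACM5}. The same function is minimized in~\cite{PPV} for squared lengths, where its minimum is never positive. The next lemma adapts that argument and bounds the error that appears for ordinary lengths.

\begin{lemma}\label{lem:center}
Let $\Delta\ge0$. If $(\varphi_i-\varphi_j)(\psi_i-\psi_j)\ge-2\Delta$ for all $i,j\in I$, then $p_i(c^*(I))\le\Delta$ for all $i\in I$.
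\end{lemma}
\begin{proof}
Translate so that $c^*(I)$ is the origin. Let $p=f_I(0)$ and $I^*=\{i\in I: p_i(0)=p\}$. The origin lies in the convex hull of $\{c_i:i\in I^*\}$. Otherwise, some vector $v$ satisfies $\ip{v}{c_i}>0$ for all $i\in I^*$, and a short step in the direction $v$ decreases $f_I$. Thus, there are weights $w_i\ge0$, for $i\in I^*$, with $\sum w_i=1$ and $\sum w_ic_i=0$. All the sums below are over $I^*$.

Let $\bar a=\sum w_ia_i$. Then $\sum w_ib_i=-\bar a$, and by~\eqref{eq:power},
\[
\sum_{i,j}w_iw_j|a_ib_j|^2=\sum_iw_i\big(|a_i|^2+|b_i|^2\big)+2|\bar a|^2\ \ge\ \sum_iw_i|a_ib_i|^2+2p.
\]
On the other hand, by Lemma~\ref{lem:dual},
\begin{align*}
\sum_{i,j}w_iw_j|a_ib_j|^2&\le\sum_{i,j}w_iw_j(\varphi_i+\psi_j)^2\\
&=\sum_iw_i(\varphi_i+\psi_i)^2-\sum_{i,j}w_iw_j(\varphi_i-\varphi_j)(\psi_i-\psi_j)\ \le\ \sum_iw_i|a_ib_i|^2+2\Delta.
\end{align*}
Therefore, $p\le\Delta$.
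\end{proof}

Let $e_1,\dots,e_d$ be the standard basis. For a point $x$ and a number $\rho>0$, we define the set of $2d+1$ points
\[
G(x,\rho)=\{x\}\cup\Big\{x\pm\frac{\rho}{\sqrt d}\,e_k:1\le k\le d\Big\}.
\]

\begin{lemma}\label{lem:axes}
If $r_i\ge\rho$ and $p_i(x)\le\rho r_i/d$, then $D_i$ contains a point of $G(x,\rho)$.
\end{lemma}
\begin{proof}
Assume that $x\notin D_i$, so that $|xc_i|>r_i$. Some coordinate of $c_i-x$ has absolute value at least $|xc_i|/\sqrt d$. Hence, $\ip{c_i-x}{e}>r_i/\sqrt d$ for some $e\in\{\pm e_1,\dots,\pm e_d\}$. It follows that
\[
p_i\Big(x+\frac{\rho}{\sqrt d}\,e\Big)=p_i(x)-\frac{2\rho}{\sqrt d}\ip{c_i-x}{e}+\frac{\rho^2}{d}<\frac{\rho r_i-2\rho r_i+\rho^2}{d}\le0.\qedhere
\]
\end{proof}

From here until the end of Section~\ref{sec:correct}, we assume that $D_1$ is a smallest ball of $\D$, that $c_1$ is the origin, and that $r_1=1$. This is achieved by relabeling, translating, and scaling. In particular, $r_i\ge1$ for every $i$.

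\begin{lemma}\label{lem:origin}
If $\varphi_i\ge8$ and $\psi_i\ge8$, then $D_i$ contains the origin.
\end{lemma}
\begin{proof}
We have $|a_1|=|b_1|=1$ and $\varphi_1,\psi_1\le2$. By Lemma~\ref{lem:dual}, $|a_i|\le|a_ib_1|+1\le\varphi_i+3$ and $|b_i|\le|a_1b_i|+1\le\psi_i+3$. Thus, by~\eqref{eq:power},
\[
2p_i(0)\le(\varphi_i+3)^2+(\psi_i+3)^2-(\varphi_i+\psi_i)^2=36-2(\varphi_i-3)(\psi_i-3)<0.\qedhere
\]
\end{proof}

\section{The Algorithm}

We now construct a set $S$ that pierces $\D$. One set $G(0,3d)$ takes care of the very large balls and of those that contain the origin. The other balls are divided into layers, and in each layer the radii differ by a factor of less than two. Within a layer, the balls are grouped by the value of a linear function of $\varphi_i$ and $\psi_i$. Each group contributes its center and $2d$ points on the axes through that center. Algorithm~\ref{alg} gives the details.

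\begin{algorithm}[htb]
\caption{\emph{Compute $S$}}\label{alg}
\begin{algorithmic}[1]
\STATE $S\leftarrow G(0,3d)$
\FOR{each $\rho\in\{1,2,4,8,\dots\}$ with $\rho<3d$}
  \STATE partition $(-8\rho,8\rho)$ into $n_\rho=\big\lceil4\sqrt{d/\rho}\,\big\rceil$ intervals of equal length
  \FOR{each interval $T$ of the partition}
    \STATE $I\leftarrow\{i:\ \rho\le r_i<2\rho,\ \ \varphi_i<8,\ \ \rho\varphi_i-2\psi_i\in T\}$
    \STATE $I'\leftarrow\{i:\ \rho\le r_i<2\rho,\ \ \psi_i<8,\ \ \rho\psi_i-2\varphi_i\in T\}$
    \STATE \textbf{if} $I\ne\emptyset$ \textbf{then} $S\leftarrow S\cup G(c^*(I),\rho)$
    \STATE \textbf{if} $I'\ne\emptyset$ \textbf{then} $S\leftarrow S\cup G(c^*(I'),\rho)$
  \ENDFOR
\ENDFOR
\STATE \textbf{return} $S$
\end{algorithmic}
\end{algorithm}

\section{Correctness}\label{sec:correct}

In this section we prove Theorem~\ref{thm:main}(i).

\subsection{$S$ pierces $\D$}

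Fix a ball $D_i\in\D$. There are three cases.

\medskip\noindent
\textbf{Case 1:} $r_i\ge3d$. By Observation~\ref{obs:pairwise}, $|c_i|\le r_i+1$, and so $p_i(0)\le2r_i+1\le3r_i$. By Lemma~\ref{lem:axes} with $\rho=3d$, the ball $D_i$ contains a point of $G(0,3d)$.

\medskip\noindent
\textbf{Case 2:} $\varphi_i\ge8$ and $\psi_i\ge8$. By Lemma~\ref{lem:origin}, $D_i$ contains the origin, which belongs to $G(0,3d)$.

\medskip\noindent
\textbf{Case 3:} $r_i<3d$ and $\min\{\varphi_i,\psi_i\}<8$. We treat the case $\varphi_i<8$. The case $\psi_i<8$ is the same, with $I'$ in place of $I$.

Let $\rho$ be the power of two with $\rho\le r_i<2\rho$, and note that $1\le\rho<3d$. We have $0\le\rho\varphi_i<8\rho$ and $0\le2\psi_i\le4r_i<8\rho$. Hence, $\rho\varphi_i-2\psi_i\in(-8\rho,8\rho)$, and $i$ belongs to one of the sets $I$ formed in line~5.

Take any $h,j\in I$, and put $A=\rho(\varphi_h-\varphi_j)$ and $B=2(\psi_h-\psi_j)$. By the definition of $I$,
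\[
|A-B|\le\frac{16\rho}{n_\rho}\le4\rho\sqrt{\rho/d}.
\]
Since $AB\ge-(A-B)^2/4$, we get
\[
(\varphi_h-\varphi_j)(\psi_h-\psi_j)=\frac{AB}{2\rho}\ge-\frac{2\rho^2}{d}.
\]
By Lemma~\ref{lem:center}, $p_i(c^*(I))\le\rho^2/d\le\rho r_i/d$. Therefore, by Lemma~\ref{lem:axes}, $D_i$ contains a point of $G(c^*(I),\rho)$.

\subsection{The size of $S$}

For $\rho<3d$ we have $1<\sqrt3\sqrt{d/\rho}$, and thus $n_\rho<6\sqrt{d/\rho}$. The number of groups is therefore at most
\[
2\sum_\rho n_\rho<12\sqrt d\,\sum_{k\ge0}2^{-k/2}=12(2+\sqrt2)\sqrt d<41\sqrt d.
\]
Hence, $|S|\le(2d+1)(41\sqrt d+1)\le126\,d^{3/2}$, which proves Theorem~\ref{thm:main}(i). \hfill$\Box$

\section{The Lower Bounds}

In both constructions, we certify that a matching is max-sum by assigning radii to the points. Radii are used in a similar way in~\cite{BP}.

\begin{observation}\label{obs:cert}
Let $M$ be a perfect matching of a point set $P$, and let $\omega:P\to\R$. Suppose that $|xy|=\omega(x)+\omega(y)$ for every edge $xy$ of $M$, and that $|xy|<\omega(x)+\omega(y)$ for every other pair of distinct points. Then $M$ is the unique max-sum matching of $P$.
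\end{observation}
\begin{proof}
The length of $M$ is $\sum_{x\in P}\omega(x)$, and every other perfect matching is shorter than this sum.
\end{proof}

\subsection{Six points in $\R^3$}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $M=\{a_1b_1,a_2b_2,a_3b_3\}$, where
\begin{align*}
a_1&=(0,0,-1), & a_2&=(0,0,1), & a_3&=(-20,15,0),\\
b_1&=(100,0,400), & b_2&=(100,0,-400), & b_3&=(-20,-15,0).
\end{align*}
Then $|a_3b_3|=30$ and $|a_1b_1|=|a_2b_2|=L$, where $L=\sqrt{170801}>413.2$. Set
\[
\omega(a_1)=\omega(a_2)=10.1,\qquad\omega(b_1)=\omega(b_2)=L-10.1>403,\qquad\omega(a_3)=\omega(b_3)=15.
\]
The equality in Observation~\ref{obs:cert} holds on the three edges. The other twelve pairs satisfy the strict inequality:
\begin{itemize}
\item $|a_1a_2|=2<20.2$ and $|b_1b_2|=800<806$;
\item $|a_1b_2|=|a_2b_1|=\sqrt{169201}<L$;
\item each of $a_1,a_2$ is at distance $\sqrt{626}<25.1$ from each of $a_3,b_3$; and
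\item each of $b_1,b_2$ is at distance $\sqrt{174625}<418$ from each of $a_3,b_3$.
\end{itemize}
Thus, $M$ is the unique max-sum matching.

For $x=(x_1,x_2,x_3)$, formula~\eqref{eq:power} gives
\[
\tfrac12\big(p_1(x)+p_2(x)\big)=x_1(x_1-100)+x_2^2+x_3^2-400.
\]
So every point of $D_1\cap D_2$ satisfies $x_1(x_1-100)\le400$. The ball $D_3$ has center $(-20,0,0)$ and radius $15$. Its points satisfy $x_1\le-5$, and hence $x_1(x_1-100)\ge525$. Therefore, $D_1\cap D_2\cap D_3=\emptyset$.
\end{proof}

\subsection{High dimensions}

We now prove Theorem~\ref{thm:main}(ii). By decreasing $c$, we may assume that $d$ is large. Let $k=\lfloor(d-1)/2\rfloor$. We work in $\R^{2k+1}=\R\times\R^k\times\R^k$. This is enough, because the orthogonal projection of $\R^d$ onto $\R^{2k+1}$ maps every ball centered in $\R^{2k+1}$ into itself.

Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^{k-1}\subset\R^k$. We use three known results.
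\begin{itemize}
\item[(F1)] For a unit vector $v$ and $0\le\eta<1$, we have $\sigma\{u:\ip uv\ge\eta\}\le e^{-k\eta^2/2}$; see~\cite[Lemma~2.2]{Ball}.
\item[(F2)] There is an absolute constant $C$ with the following property. Let $q\ge2$, $0<p\le1/2$, and $n\ge C(kq\ln q)\,p^{-1}\ln(1/p)$. With probability at least $3/4$, a sample of $n$ independent points from $\sigma$ meets every intersection of at most $q$ closed half-spaces that has $\sigma$-measure at least $p$. This is the $\varepsilon$-net theorem, combined with the bound $O(kq\log q)$ on the VC-dimension of such intersections~\cite{HW,Blumer}.
\item[(F3)] Let $g$ be a standard Gaussian vector in $\R^k$. For any vectors $y_1,\dots,y_n$ and numbers $s_1,\dots,s_n\ge0$, \v{S}id\'ak's inequality~\cite{Sidak} states that
\[
\Pr\big[\,|\ip{y_j}{g}|\le s_j\text{ for all }j\,\big]\ge\prod_j\Pr\big[\,|\ip{y_j}{g}|\le s_j\,\big].
\]
\end{itemize}

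We first choose a set of directions. Random directions with restricted angles go back to Erd\H{o}s and F\"uredi~\cite{EF}, and they also underlie the exponential lower bound in~\cite{Arman}. Let $\varepsilon=10^{-4}$.

\begin{lemma}\label{lem:directions}
For all large $k$, there is a finite set $U\subset\mathbb S^{k-1}$ such that
\begin{enumerate}
\item[(i)] $\ip uv\ge-1/32$ for all $u,v\in U$; and
\item[(ii)] $U$ meets every intersection of at most $k^2$ closed half-spaces that has $\sigma$-measure at least $e^{-\varepsilon k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sample $\lfloor e^{2\varepsilon k}\rfloor$ independent points from $\sigma$. By (F1), Item~(i) fails with probability at most $e^{4\varepsilon k-k/2048}$, which tends to $0$. By (F2), for large $k$, Item~(ii) holds with probability at least $3/4$.
\end{proof}

Let $J=[\frac14,\frac12)$. For $t\in J$, let $\alpha_t=\sqrt{2-4t}$ and $\beta_t=\sqrt{2+4t}$; both numbers lie in $(0,2)$. For $t\in J$ and $u\in U$, we define
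\[
a(t,u)=(t,\ \alpha_tu,\ 0),\qquad b(t,u)=(t,\ 0,\ \beta_tu),
\]
and we assign to these points the radii
\[
\omega(a(t,u))=1-t,\qquad\omega(b(t,u))=1+t.
\]
All these points are distinct. Let $E(t,u)$ be the edge from $a(t,u)$ to $b(t,u)$, and let $D(t,u)$ be its diametral ball.

\begin{lemma}\label{lem:feasible}
Any two of the points above satisfy $|xy|\le\omega(x)+\omega(y)$, with equality for the endpoints of each edge $E(t,u)$.
\end{lemma}
\begin{proof}
For $s,t\in J$ and $u,v\in U$, a direct computation gives
\begin{align*}
|a(t,u)-b(s,v)|^2&=(t-s)^2+4-4t+4s=(2-t+s)^2,\\
|a(t,u)-a(s,v)|^2&=(2-t-s)^2-4ts-2\alpha_t\alpha_s\ip uv,\\
|b(t,u)-b(s,v)|^2&=(2+t+s)^2-4ts-2\beta_t\beta_s\ip uv.
\end{align*}
The first line gives the equality. In the other two lines, $4ts\ge1/4$, while $-2\alpha_t\alpha_s\ip uv$ and $-2\beta_t\beta_s\ip uv$ are at most $8/32=1/4$ by Lemma~\ref{lem:directions}(i).
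\end{proof}

The next lemma shows that a point with first coordinate $x_0\neq t$ misses $D(t,u)$ whenever $u$ lies in two slabs whose widths are proportional to $|x_0-t|$.

\begin{lemma}\label{lem:miss}
Let $x=(x_0,y,z)\in\R\times\R^k\times\R^k$, and suppose that $h=|x_0-t|>0$. If $|\ip yu|\le h|y|/2$ and $|\ip zu|\le h|z|/2$, then $x\notin D(t,u)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:power}, the power of $x$ with respect to $D(t,u)$ is
\[
h^2+|y|^2-\alpha_t\ip yu+|z|^2-\beta_t\ip zu\ \ge\ h^2+\big(|y|^2-h|y|\big)+\big(|z|^2-h|z|\big)\ \ge\ \frac{h^2}{2}>0.\qedhere
\]
\end{proof}

Let $\Phi(s)=\Pr[\,|\xi|\le s\,]$, where $\xi$ is a standard Gaussian variable, and let
\[
\kappa=\int_0^\infty-\ln\Phi(s)\,ds,\qquad N=\Big\lfloor\frac{\varepsilon k^{3/2}}{128\,\kappa}\Big\rfloor.
\]
The constant $\kappa$ is finite, since $\Phi(s)$ is of order $s$ near $0$ and $1-\Phi(s)\le e^{-s^2/2}$. We estimate an intersection of slabs by (F3), as in Gluskin's work on discrepancy~\cite{Gluskin}.

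\begin{lemma}\label{lem:nopierce}
For all large $k$, no set of $N$ points pierces all the balls $D(t,u)$ with $t\in J$ and $u\in U$.
\end{lemma}
\begin{proof}
Let $Q$ be a set of $N$ points. For $x=(x_0,y,z)\in Q$ and $t\in\R$, put $h_x(t)=|x_0-t|$, and define
\[
F(t)=-2\sum_{x\in Q}\ln\Phi\big(h_x(t)\sqrt k/4\big)\ \in\ [0,\infty].
\]
The integral of $F$ over $\R$ is $16N\kappa/\sqrt k$. Since $J$ has length $1/4$, some $t\in J$ satisfies
\[
F(t)\le\frac{64N\kappa}{\sqrt k}\le\frac{\varepsilon k}{2}.
\]
Fix this $t$ and write $h_x=h_x(t)$. Since $F(t)$ is finite, $h_x>0$ for every $x\in Q$.

Let $K$ be the set of all $u\in\R^k$ such that $|\ip yu|\le h_x|y|/2$ and $|\ip zu|\le h_x|z|/2$ for every $x=(x_0,y,z)\in Q$. It is an intersection of at most $4N\le k^2$ closed half-spaces. To bound $\sigma(K)$, let $g$ be a standard Gaussian vector in $\R^k$. By (F3), with probability at least $e^{-F(t)}$,
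\[
|\ip yg|\le\frac{h_x\sqrt k}{4}\,|y|\quad\text{and}\quad|\ip zg|\le\frac{h_x\sqrt k}{4}\,|z|\qquad\text{for every }x=(x_0,y,z)\in Q.
\]
If this happens and $|g|\ge\sqrt k/2$, then $g/|g|\in K$. By Markov's inequality,
\[
\Pr\big[\,|g|<\sqrt k/2\,\big]\le e^{3k/8}\,\mathbb E\big[e^{-3|g|^2/2}\big]=e^{3k/8}\,2^{-k}\le e^{-k/4}.
\]
The vector $g/|g|$ has distribution $\sigma$. Hence, for large $k$,
\[
\sigma(K)\ge e^{-\varepsilon k/2}-e^{-k/4}\ge e^{-\varepsilon k}.
\]
By Lemma~\ref{lem:directions}(ii), there is a direction $u\in U\cap K$. By Lemma~\ref{lem:miss}, the ball $D(t,u)$ contains no point of $Q$.
\end{proof}

It remains to pass to a finite matching and to make it the unique optimum. For the second step we elongate the edges, as in~\cite[Lemma~3.5]{Bereg}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $Z$ be a closed cube that contains all the balls $D(t,u)$. For each ball, the $N$-tuples that pierce it form a closed subset of the compact set $Z^N$. By Lemma~\ref{lem:nopierce}, these subsets have an empty intersection, and so do finitely many of them. Hence, there is a finite set $M_0$ of edges $E(t,u)$ whose diametral balls cannot be pierced by $N$ points.

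For $\eta>0$, let $M_\eta$ be obtained by extending each edge of $M_0$ by $\eta$ beyond both endpoints. Increase $\omega$ by $\eta$ at every endpoint. The equality of Lemma~\ref{lem:feasible} still holds on the edges. The distance between endpoints of two different edges grows by at most $2\eta$, and it grows by exactly $2\eta$ only if the two edges lie on a common line. This does not occur. Indeed, $E(t,u)$ lies in the hyperplane $x_0=t$ and has direction $(0,-\alpha_tu,\beta_tu)$, and $U$ contains no antipodal pair. Thus, for small $\eta$, the endpoints are distinct and, by Observation~\ref{obs:cert}, $M_\eta$ is their unique max-sum matching.

The diametral balls of $M_\eta$ are those of $M_0$ with the radii increased by $\eta$. If $N$ points pierced them for arbitrarily small $\eta$, then a convergent subsequence of the piercing tuples would give $N$ points that pierce the balls of $M_0$. Therefore, for small $\eta$, the balls of $M_\eta$ require more than $N=\Omega(d^{3/2})$ points.
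\end{proof}

\section{Conclusion}

The diametral balls of a max-sum matching in $\R^d$ are guaranteed to have a common point exactly when $d\le2$. In general, $\Theta(d^{3/2})$ points are sufficient and sometimes necessary to pierce them. The upper bound uses only the optimality of $M$ among the matchings that join the points $a_i$ to the points $b_j$. Hence, the same tight bound holds for max-sum matchings between red and blue points. We did not optimize the constants, and the exact number of points needed in $\R^3$ remains open.

\end{document}
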